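# A short proof that the independent odd crossing number of $K_n$ is Hill's number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schaefer and Štefankovič proved that the Harary–Hill and Zarankiewicz formulas hold for the independent odd crossing number. We give a shorter, self-contained proof. The hardest part of their argument is a nonsingularity theorem for arbitrary tournaments. We derive it from one identity for elementary symmetric polynomials and two substitutions. The topological part reduces to translating the drawing, and a single vanishing statement serves both $K_n$ and $K_{m,n}$.

## 1. Introduction

We use the usual conventions for drawings in the plane. No edge passes through a vertex, and no three edges cross at one point. Two edges have finitely many common points, each a common endpoint or a proper crossing.

Two edges are *independent* if they have no common endpoint. An *odd pair* is an unordered pair of independent edges that cross an odd number of times. The *independent odd crossing number* $\operatorname{iocr}(G)$ is the least number of odd pairs in a drawing of $G$. Clearly $\operatorname{iocr}(G)\le\operatorname{cr}(G)$. Put

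$$
Z(n)=\frac14\Big\lfloor\frac n2\Big\rfloor\Big\lfloor\frac{n-1}2\Big\rfloor\Big\lfloor\frac{n-2}2\Big\rfloor\Big\lfloor\frac{n-3}2\Big\rfloor,
\qquad
Z(m,n)=\Big\lfloor\frac m2\Big\rfloor\Big\lfloor\frac{m-1}2\Big\rfloor\Big\lfloor\frac n2\Big\rfloor\Big\lfloor\frac{n-1}2\Big\rfloor .
$$

**Theorem 1.** *For all $n\ge1$, $\operatorname{iocr}(K_n)=\operatorname{cr}(K_n)=Z(n)$.*

**Theorem 2.** *For all $m,n\ge1$, $\operatorname{iocr}(K_{m,n})=\operatorname{cr}(K_{m,n})=Z(m,n)$.*

### Previous work

It is classical that $K_n$ has a drawing with $Z(n)$ crossings [2, 3, 4], and that $K_{m,n}$ has one with $Z(m,n)$ crossings [11]. So only the lower bounds need proof.

OpenAI [5, 6] proved the lower bounds for $\operatorname{cr}$ by combining Tutte's algebraic approach [10] with the polynomial method. Balko [1] streamlined the proof for $K_n$ and extended it to odd pairs in drawings where adjacent edges do not cross. Salazar [8] gave a detailed exposition and an extension to rotation systems.

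Theorems 1 and 2 are due to Schaefer and Štefankovič [9], and theirs is the only proof we know. When adjacent edges may cross, the order of the edges at a vertex is replaced by an arbitrary tournament. The main difficulty in [9] is the "local detector" theorem, which says that a certain bilinear form attached to any tournament is nonsingular.

### What is new

Our contribution is a simpler proof of the same theorems. There are three simplifications.

1. **The detector.** Its proof in [9, §§6–8] takes five lemmas. It uses an auxiliary bilinear form, an auxiliary quadratic form, a decomposition into symmetric polynomials, and a family of differential operators. We need none of these. We use the identity (3) below and substitute two test polynomials (Lemmas 3 and 4).

2. **The topology.** In [9, §3] a signed intersection pairing on edge chains is built from a red–blue resolution of every vertex and edge. We make all edges leave their endpoints upwards and count crossings with a horizontal translate (Lemma 1). No signs, rotations or chains appear.

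3. **One localization.** The complete and bipartite cases have separate localization arguments in [9]. Here both follow from Proposition 5. For $K_n$, one system of interpolation weights serves all vertices.

We keep the outer strategy of [5], in the characteristic two setting of [9]. A space of polynomials of dimension $Z(n)$ is evaluated at the ordered odd pairs. Evaluation is shown to be injective, by localization and descent, and its image is shown to be self-orthogonal.

Step 1 of Lemma 4 is the computation in [9, Lemma 6.1]. Step 2 is a direct version of a descent that [9, §8] applies to its auxiliary form. Using generic sums of squares in characteristic two as a substitute for positivity is the "anisotropy" idea of Papadakis and Petrotou [7].

The lower bounds use no result from these papers. Apart from routine polygonal approximation, we assume one topological fact: *two closed polygonal curves in general position in the plane cross an even number of times.*

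**Conventions.** We write $[n]=\{1,\dots,n\}$. A polynomial in several variables has *degree at most $d$* if it has degree at most $d$ in each variable separately.

## 2. Translating the drawing

**Lemma 1.** *For every drawing of a simple graph there is an $\mathbb F_2$-valued function $R$ on ordered pairs of edges with the following properties.*

- (a) *If $e,f$ are independent, then $R(e,f)=1$ exactly when $\{e,f\}$ is an odd pair.*
- (b) *If $e\ne f$ share an endpoint, then $R(e,f)+R(f,e)=1$.*
- (c) *For any closed walks $C,C'$ we have $\sum_{e\in C}\sum_{f\in C'}R(e,f)=0$, where edges are counted with multiplicity.*

*Proof.* Make the edges polygonal. In a small disc around each vertex, reroute the incident edges so that they all leave the vertex with increasing height. This may create crossings, but only between adjacent edges. Then perturb the drawing so that, among the vertices and bends, no three are collinear and no two have the same height. None of this changes the set of odd pairs.

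Let $f^+$ be the edge $f$ translated to the right by a sufficiently small $\varepsilon>0$. No segment is horizontal, so the drawing and its translate meet only in transversal crossings, away from vertices and bends. Let $R(e,f)$ be the number of crossings of $e$ with $f^+$, modulo $2$. Then (a) holds because $\varepsilon$ is small, and (c) holds because two closed curves cross an even number of times.

For (b), each crossing of $e$ with $f$ contributes once to $R(e,f)$ and once to $R(f,e)$, so these contributions cancel. Any other contribution arises near the common endpoint, where the two edges form a letter V. Say $e$ is its left arm. There $e^+$ crosses $f$ once, while $f^+$ misses $e$. ∎

## 3. Squares and tournaments

Let $n=2s+1\ge3$. We work over the field $\mathbb K=\mathbb F_2(t_1,\dots,t_n)$ of rational functions in $n$ independent variables. Put

$$\omega_j=\prod_{h\in[n]\setminus\{j\}}(t_j+t_h)^{-1}.$$

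Taking the coefficient of $z^{n-1}$ in the Lagrange interpolation formula gives

$$\sum_{j\in[n]}\omega_j\,p(t_j)=0\qquad\text{for every }p\in\mathbb K[z]\text{ of degree at most }n-2. \tag{1}$$

For $f\in\mathbb K[u,v]$ we abbreviate $f(t_j,t_l)$ to $f_{jl}$. We order monomials lexicographically, with $t_1>\dots>t_n$.

**Lemma 2.** *Let $A_1,\dots,A_N\in\mathbb F_2[t_1,\dots,t_n]$ be nonzero, and suppose that the exponent vectors of their leading monomials are distinct modulo $2$. If $c_i\in\mathbb K$ and $\sum_i A_ic_i^2=0$, then every $c_i$ is zero.*

*Proof.* After clearing denominators, the $c_i$ are polynomials. The nonzero terms $A_ic_i^2$ then have distinct leading monomials, so the largest of these could not cancel. ∎

The next lemma lets us take the square root of a vanishing sum of squares.

**Lemma 3.** *Let $c_{jl}\in\mathbb K$ for $j,l\in[n]$. If $\sum_{j,l}\omega_j\omega_l\,t_l\,c_{jl}^2=0$, then*

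$$\sum_{j,l}\omega_j\omega_l\,c_{jl}\,g_{jl}=0\qquad\text{for every }g\in\mathbb K[u,v]\text{ of degree at most }s. \tag{2}$$

*Proof.* Let $e_0=1,e_1,\dots,e_n$ be the elementary symmetric polynomials in $t_1,\dots,t_n$. Write $\pi(z)=\prod_h(z+t_h)=zE(z)+O(z)$, where

$$E(z)=\sum_{a=0}^s e_{2a}\,z^{2(s-a)},\qquad O(z)=\sum_{b=0}^s e_{2b+1}\,z^{2(s-b)}.$$

In characteristic two $\pi'=E$, so $E(t_j)=1/\omega_j$. Since $\pi(t_l)=0$, we also have $O(t_l)=t_l/\omega_l$. Hence $\omega_j\omega_lt_l=\omega_j^2\omega_l^2E(t_j)O(t_l)$. Squaring is additive, so

$$
\sum_{j,l}\omega_j\omega_l\,t_l\,c_{jl}^2
=\sum_{a,b=0}^{s}e_{2a}e_{2b+1}\Big(\sum_{j,l}\omega_j\omega_l\,c_{jl}\,t_j^{\,s-a}t_l^{\,s-b}\Big)^{2}. \tag{3}
$$

The leading monomial of $e_p$ is $t_1\cdots t_p$. So for $p<q$, the variables with odd exponent in the leading monomial of $e_pe_q$ are $t_{p+1},\dots,t_q$, and they determine $\{p,q\}$. The set $\{2a,2b+1\}$ in turn determines $(a,b)$.

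Lemma 2 therefore applies to the products $e_{2a}e_{2b+1}$, and every bracket in (3) vanishes. This proves (2) for monomials $g$, and hence for all $g$. ∎

We can now prove the detector theorem [9, Theorem 3] for an odd number of nodes, which is the only case we need. A *tournament* on $[n]$ chooses exactly one of the arcs $j\to l$ and $l\to j$ for each two distinct $j,l$.

**Lemma 4.** *Fix a tournament on $[n]$. Suppose that $f\in\mathbb K[u,v]$ has degree at most $s-1$ and that*

$$\sum_{j\to l}\omega_j\omega_l\,(t_j+t_l)\,f_{jl}\,g_{jl}=0\qquad\text{for every }g\in\mathbb K[u,v]\text{ of degree at most }s-1. \tag{4}$$

*Then $f=0$.*

*Proof.* Suppose not, and take a nonzero such $f$ of least degree in $u$.

*Step 1: substitute $g(u,v)=f(v,u)$.* The summand in (4) becomes symmetric in $j$ and $l$, and each unordered pair $\{j,l\}$ occurs once. Splitting the factor $t_j+t_l$ gives

$$0=\sum_j\omega_jt_j\sum_{l\ne j}\omega_l\,f_{jl}f_{lj}=\sum_j t_j\,(\omega_jf_{jj})^2 .$$

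The second equality is (1) with $p(z)=f(t_j,z)f(z,t_j)$. By Lemma 2, $f_{jj}=0$ for all $j$. Thus $f(z,z)$ has $n$ roots and degree at most $2s-2$, so it is zero. Therefore $f=(u+v)h$, where $h\neq0$ has degree at most $s-2$.

*Step 2: substitute $g=vh$.* Since $(u+v)fg=vf^2$, equation (4) becomes

$$\sum_{j\to l}\omega_j\omega_l\,t_l\,f_{jl}^2=0 .$$

Apply Lemma 3 with $c_{jl}=f_{jl}=(t_j+t_l)h_{jl}$ if $j\to l$, and $c_{jl}=0$ otherwise. Its conclusion shows that (4) holds with $h$ in place of $f$. This contradicts the minimality of $f$. ∎

## 4. A vanishing statement

Keep the notation of Section 3, and let $m=2r+1$ with $3\le m\le n$. For $i\in[m]$ put

$$\alpha_i=\prod_{h\in[m]\setminus\{i\}}(t_i+t_h)^{-1}.$$

These weights satisfy (1) with $m$ in place of $n$. Theorem 1 needs only the case $m=n$, in which $\alpha_i=\omega_i$.

Call a function $\rho:[m]\times[n]\times[m]\times[n]\to\mathbb F_2$ *admissible* if it has the following two properties.

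- (A) $\rho(i,j,k,l)$ is a sum of functions, each depending on at most three of $i,j,k,l$.
- (B) $\rho(i,j,i,l)+\rho(i,l,i,j)=1$ for all $i$ and all $j\ne l$.

Let $\rho$ be admissible, and let $H\in\mathbb K[x,u,y,v]$ have degree at most $m-2$ in $x,y$ and at most $n-2$ in $u,v$. Then

$$\sum_{i,j,k,l}\alpha_i\omega_j\alpha_k\omega_l\;\rho(i,j,k,l)\,H(t_i,t_j,t_k,t_l)=0. \tag{5}$$

Indeed, for each function in (A), sum first over an index on which it does not depend, and use (1).

**Proposition 5.** *Let $\rho$ be admissible. Let $F\in\mathbb K[x,u,y,v]$ have degree at most $r-1$ in $x,y$ and at most $s-1$ in $u,v$. Suppose that*

$$F(t_i,t_j,t_k,t_l)=0\qquad\text{whenever } i\ne k,\ j\ne l\text{ and }\rho(i,j,k,l)=1. \tag{6}$$

*Then $F=0$.*

*Proof.* Suppose not, and take a nonzero such $F$ of least degree in $x$. Fix $p\in[m]$. Factor $\prod_{h\in[m]\setminus\{p\}}(z+t_h)$ as $U(z)V(z)$ with $\deg U=\deg V=r$. For any $g\in\mathbb K[u,v]$ of degree at most $s-1$, the polynomial

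$$H=(u+v)\,F(x,u,y,v)\,g(u,v)\,U(x)V(y)$$

has degree at most $2r-1$ in $x,y$ and at most $2s-1$ in $u,v$. So (5) applies.

The terms with $j=l$ vanish because of the factor $u+v$. Of the others, those with $i\ne k$ vanish by (6), and those with $i=k\ne p$ vanish because $U(t_i)V(t_i)=0$. Only the terms with $i=k=p$ and $j\ne l$ remain.

For $j\ne l$, write $j\to l$ if $\rho(p,j,p,l)=1$. By (B), this is a tournament. After division by $\alpha_p^2U(t_p)V(t_p)\ne0$, equation (5) is exactly (4) for $f(u,v)=F(t_p,u,t_p,v)$. By Lemma 4, $F(t_p,u,t_p,v)=0$.

This holds for all $m$ values of $p$, and $F(x,u,x,v)$ has degree at most $2r-2<m$ in $x$. So $F(x,u,x,v)=0$, which means that $x+y$ divides $F$. The quotient still satisfies (6), because $t_i+t_k\ne0$ for $i\ne k$. This contradicts the minimality of $F$. ∎

## 5. Proof of Theorem 1

Consider a drawing of $K_n$ on the vertex set $[n]$ with $w$ odd pairs. We must show that $w\ge Z(n)$. This is trivial for $n\le4$, where $Z(n)=0$. Suppose first that $n=2s+1\ge5$, and take $m=n$.

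**An admissible function.** Take $R$ from Lemma 1. Regard $ii$ as an empty edge, so that $R(ij,kl)=0$ if $i=j$ or $k=l$. With $\delta$ the Kronecker delta, put

$$\rho(i,j,k,l)=R(ij,kl)+\delta_{il}.$$

Apply Lemma 1(c) to the closed walks $1,i,j,1$ and $1,k,l,1$. This expresses $R(ij,kl)$ as the sum of the eight other terms $R(e,f)$ with $e$ in the list $1i,ij,j1$ and $f$ in the list $1k,kl,l1$. Each of these terms omits an index, and so does $\delta_{il}$. Thus (A) holds.

For $j\ne l$, the sum in (B) is

$$R(ij,il)+R(il,ij)+\delta_{il}+\delta_{ij}.$$

If $i\notin\{j,l\}$, this is $1$ by Lemma 1(b). Otherwise both values of $R$ are $0$, and exactly one delta is $1$. So $\rho$ is admissible.

**The polynomial space.** Let $S$ be the space of polynomials $P\in\mathbb K[x,u,y,v]$ of degree at most $s-2$ that are symmetric in $x,u$ and symmetric in $y,v$. There are $\binom s2$ exponent pairs $0\le a\le b\le s-2$, so

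$$\dim S=\binom s2^2=Z(n).$$

Let $T$ be the set of ordered pairs $(e,f)$ of edges such that $\{e,f\}$ is an odd pair. Then $|T|=2w$. For $\tau=(ij,kl)\in T$, the value $P(\tau)=P(t_i,t_j,t_k,t_l)$ is well defined, by the symmetries of $P$. This gives a linear evaluation map $S\to\mathbb K^T$.

**Evaluation is injective.** Suppose that $P\in S$ vanishes on $T$. The polynomial

$$F=(x+v)(u+y)\,P$$

has degree at most $s-1$. To check (6), let $i\ne k$, $j\ne l$ and $\rho(i,j,k,l)=1$.

If $i=l$ or $j=k$, one of the two linear factors vanishes. Otherwise $R(ij,kl)=1$, which forces $i\ne j$ and $k\ne l$. Then all four indices are distinct, so $(ij,kl)\in T$ by Lemma 1(a), and $P$ vanishes there.

Proposition 5 now gives $F=0$, and so $P=0$.

**The image is self-orthogonal.** For $P,Q\in S$, apply (5) to

$$H=xy\,(x+y)(x+v)(u+y)(u+v)\,PQ,$$

which has degree at most $3+2(s-2)=n-2$. The terms in which $\{i,j\}$ meets $\{k,l\}$ vanish. In every other term $\rho(i,j,k,l)=R(ij,kl)$, so only the elements of $T$ contribute.

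Each $\tau=(ij,kl)\in T$ occurs four times, once for each ordering of the endpoints of its two edges. These four terms differ only in the factor $xy$, whose four values add up to $(t_i+t_j)(t_k+t_l)$. Hence

$$\sum_{\tau\in T}\gamma_\tau\,P(\tau)Q(\tau)=0,\qquad\text{where}\quad
\gamma_{(ij,kl)}=\omega_i\omega_j\omega_k\omega_l\prod_{\substack{a,b\in\{i,j,k,l\}\\ a<b}}(t_a+t_b)\ne0 .$$

So the image $W$ of $S$ in $\mathbb K^T$ satisfies $W\subseteq W^\perp$ for a nondegenerate diagonal bilinear form. Since $\dim W^\perp=|T|-\dim W$, we conclude that

$$Z(n)=\dim S=\dim W\le |T|/2=w .$$

**Even $n$.** Let $n=2s+2\ge6$, and delete each vertex in turn. Every odd pair survives exactly $n-4$ of the $n$ deletions, so the odd case gives $(n-4)w\ge nZ(n-1)$. Thus

$$w\ge\frac{s+1}{s-1}\binom s2^2=\frac{(s+1)s^2(s-1)}4=Z(n).$$

Together with the classical drawings, this gives $Z(n)\le\operatorname{iocr}(K_n)\le\operatorname{cr}(K_n)\le Z(n)$ for all $n$. ∎

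## 6. Proof of Theorem 2

The lower bound is trivial if $\min(m,n)\le2$. Suppose first that $m=2r+1$ and $n=2s+1$, with $3\le m\le n$. Consider a drawing of $K_{m,n}$ with $w$ odd pairs and vertex classes $\{1,\dots,m\}$ and $\{1',\dots,n'\}$.

Put $\rho(i,j,k,l)=R(ij',kl')$. Lemma 1(c), applied to the closed walks $i,j',1,1',i$ and $k,l',1,1',k$, gives (A). Lemma 1(b) gives (B).

Let $T$ be the set of quadruples with $i\ne k$, $j\ne l$ and $\rho(i,j,k,l)=1$. By Lemma 1(a), $|T|=2w$. The polynomials of degree at most $r-1$ in $x,y$ and at most $s-1$ in $u,v$ form a space of dimension $r^2s^2=Z(m,n)$. By Proposition 5, evaluation embeds this space in $\mathbb K^T$.

For $P,Q$ in this space, apply (5) to $H=(x+y)(u+v)PQ$. This shows that the image is self-orthogonal for the diagonal form with the nonzero weights $\alpha_i\omega_j\alpha_k\omega_l(t_i+t_k)(t_j+t_l)$. Hence $Z(m,n)\le|T|/2=w$. By symmetry, the lower bound holds for all odd $m$ and $n$.

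If $m\ge4$ is even, deleting each vertex of the first class in turn gives

$$(m-2)\operatorname{iocr}(K_{m,n})\ge m\operatorname{iocr}(K_{m-1,n}),$$

while $(m-2)Z(m,n)=mZ(m-1,n)$. The same holds for the second class. This settles the remaining parities, and Zarankiewicz's drawing gives the matching upper bound. ∎
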